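\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\clique}{\textsc{Congested Clique}\xspace}
\newcommand{\congest}{\textsc{Congest}\xspace}

\title{A Simple Four-Round Algorithm for $+1$ Girth Approximation\\ in the Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Censor-Hillel, Fischer, Gonen, Le Gall, Leitersdorf and Oshman that the girth of a graph can be approximated to within an additive $+1$, deterministically, in $O(1)$ rounds of the \clique model. Their algorithm prunes the graph, learns small neighborhoods and then repeatedly enlarges them, using Lenzen's routing scheme throughout. Ours distributes the adjacency lists once and looks for cycles locally. It takes four rounds, and its analysis relies on no outside result.

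The main observation is that $k$ vertices suffice to touch every edge of a cycle of length at most $2k$. As a by-product, we reduce the complexity of detecting $2k$-cycles from $O(k^2)$ rounds to $O(k)$.
\end{abstract}

\section{Introduction}

The girth of a graph, the length of its shortest cycle, is among the basic parameters that one may wish to compute in a distributed network. In the \clique model, each of $n$ nodes is given the edges incident to one vertex of an $n$-vertex graph, and in each synchronous round it may send a separate $O(\log n)$-bit message to every other node. The known algorithms for the exact girth in this model need a polynomial number of rounds. Censor-Hillel, Fischer, Gonen, Le Gall, Leitersdorf and Oshman~\cite[Theorem~1]{CFGLLO20} discovered that a constant number suffices once an error of $1$ is allowed. Our contribution is a simple proof of their theorem, with explicit constants.

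\begin{theorem}\label{thm:girth}
There is a deterministic \clique algorithm which, on any graph $G$ of unknown girth $g$, makes all nodes output the same value $a$, with $g\in\{a,a+1\}$. It uses four rounds and messages of at most $14\lceil\log n\rceil$ bits.
\end{theorem}

The proof in~\cite{CFGLLO20}, which is the only one we know of, has several stages. It first disposes of graphs of high girth and repeatedly removes vertices of degree less than two. It then lists all paths of length $\lfloor g/10\rfloor$ and redistributes them, so that each node learns its neighborhood of radius $\lfloor g/20\rfloor$. Finally, it doubles this radius several times, with a separate procedure and counting argument for the last, partial step. The communication rests on an extension of Lenzen's routing theorem~\cite{Lenzen13}.

We need none of these stages. Suppose that $G$ has about $n^{1+1/k}$ edges, so that counting alone gives $g\le 2k+2$. We pack the adjacency lists into about $kn^{1/k}/3$ strings of $O((n\log n)/k)$ bits each. A node can afford to receive $k$ strings, and there are at most $n$ ways to choose $k$ strings, so each choice can be given to its own node. A cycle of length at most $2k$ is contained in the adjacency lists of $k$ of its vertices, and hence some node sees all of it. Thus either the girth is found exactly, or it is $2k+1$ or $2k+2$.

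The same procedure lists any subgraph that has a small vertex cover. In particular, it improves the $O(k^2)$-round bound of~\cite[Corollary~3]{CFGLLO20} for even cycles.

\begin{corollary}\label{cor:even}
For $2\le k\le(\log n)/2$, cycles of length $2k$ can be detected deterministically in $O(k)$ rounds of the \clique model.
\end{corollary}

\subparagraph*{Related work.}
The closest work is~\cite{CFGLLO20}, and we take three ideas from it. One is to balance a partition of the vertices by their degrees. Another is to give each node an \emph{unordered} selection of parts and to count the selections by a binomial estimate, as is done there in Section~3.3. The parts in that section are segments of the edge list, and the procedure is used to capture paths of a constant fraction of the girth. The third idea is to list the cycles of length at most $2k$, which leaves only two candidates for the girth. The proof of Proposition~1 there does so in polylogarithmically many rounds, using partition trees. What we add is that this listing takes just two rounds, for every $k$, if each adjacency list is kept in one piece.

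Assigning tuples of vertex classes to nodes is due to Dolev, Lenzen and Peled~\cite{DLP12}, who also use bit-vector encodings and two-hop relaying for communication patterns that are known in advance. Korhonen and Suomela~\cite[Theorem~9]{KS18} let each node learn all edges incident to $k$ classes in order to find dominating sets. Beame, Koutris and Suciu~\cite{BKS13} showed that vertex covers govern the load of one-round parallel joins on inputs without skew. The trade-off between density and girth was already used in the $O(n^{0.158})$-round exact girth algorithm of Censor-Hillel et al.~\cite{CKKLPS19}. Our packing rule is Graham's list scheduling~\cite{Graham66}. See~\cite{Survey} for a survey of distributed subgraph finding, and~\cite{CLM26} for recent work on girth approximation in the \congest model.

\section{Preliminaries}

\subparagraph*{Definitions.}
The input $G=(V,E)$ is a simple undirected graph with $V=\{1,\dots,n\}$, $n\ge3$, and $m$ edges. A forest has girth $\infty$, and on a forest the algorithm outputs $\infty$. Logarithms are to base $2$ unless indicated otherwise. We write $L=\lceil\log n\rceil$, so that a vertex can be named with $L$ bits.

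We use the following form of the classical Moore bound, and include its standard proof.

\begin{lemma}[Moore bound]\label{lem:moore}
Let $d$ and $k$ be positive integers. If $m\ge dn$ and $d^{k+1}>n$, then $g\le 2k+2$.
\end{lemma}

\begin{proof}
Delete vertices of current degree at most $d$, one at a time, for as long as possible. Deleting all vertices in this way would remove at most $d(n-1)<m$ edges, so a nonempty subgraph of minimum degree at least $d+1$ remains. From any of its vertices there are at least $d^{k+1}>n$ non-backtracking walks of length $k+1$, and two of them end at the same vertex. In a forest, a non-backtracking walk is determined by its endpoints. Hence the union of the two walks, which has at most $2k+2$ edges, contains a cycle.
\end{proof}

\section{A Four-Round Algorithm for $+1$ Girth Approximation}

The algorithm makes a single call to the following procedure. We deduce Theorem~\ref{thm:girth} from it in Section~\ref{sec:main}, and describe the procedure in Section~\ref{sec:lists}.

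\begin{theorem}\label{thm:lists}
Let $q$ and $k$ be positive integers with $(3q)^k\le n$, and suppose that every node knows $q$, $k$ and all the degrees of $G$. There is a deterministic two-round protocol, with messages of at most $2L\bigl(1+\frac{m}{qn}\bigr)$ bits, after which the following holds. For every set $U$ of at most $k$ vertices, some node knows all edges incident to $U$. Moreover, if $q=1$, then some node knows all of $G$.
\end{theorem}

\subsection{Proving Theorem~\ref{thm:girth}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
The algorithm is as follows.
\begin{description}
\item[Round 1.] Every node broadcasts its degree. All nodes compute $m$, the number
\[
q=\max\{1,\lfloor m/(3n)\rfloor\},
\]
and the largest integer $k$ with $(3q)^k\le n$.
\item[Rounds 2 and 3.] The nodes run the protocol of Theorem~\ref{thm:lists}.
\item[Round 4.] Every node broadcasts the girth of the subgraph that it knows. Let $\ell$ be the smallest value broadcast. The output is $\ell$ if $q=1$, and $\min\{\ell,2k+1\}$ otherwise.
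\end{description}
We have $k\ge1$, because $3q\le\max\{3,m/n\}\le n$. Also $m<3(q+1)n\le 6qn$, so the messages have at most $14L$ bits.

If $q=1$, then some node knows $G$, and the output is $\ell=g$. Assume that $q>1$. Then $m\ge 3qn$ and $(3q)^{k+1}>n$, so Lemma~\ref{lem:moore} gives $g\le 2k+2$. Every node knows a subgraph of $G$, so $\ell\ge g$.

If $g\le 2k$, let $v_1,\dots,v_g$ be a shortest cycle. Each of its edges is incident to $U=\{v_1,v_3,v_5,\dots\}$, and $|U|=\lceil g/2\rceil\le k$. Some node therefore knows the whole cycle, and the output is $\ell=g$. Otherwise $g\in\{2k+1,2k+2\}$, and since $\ell\ge g$, the output is $2k+1$.
\end{proof}

\subsection{Distributing the Adjacency Lists}\label{sec:lists}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
We define $kq$ bit strings that together encode $G$, and deliver every choice of $k$ of them to some node.

\medskip\noindent\textbf{Step 1: Packing.}
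The \emph{record} of a vertex $v$ is the list of its neighbors if $\deg(v)L\le n$, and its $n$-bit row of the adjacency matrix otherwise. It has $\min\{\deg(v)L,n\}$ bits, so each record has at most $n$ bits, and all records together have at most $2mL$.

Start with $kq$ empty strings. For $v=1,\dots,n$, append the record of $v$ to the currently shortest string, breaking ties by index. The shortest string never has more than $2mL/(kq)$ bits, so each string ends up with at most $2mL/(kq)+n$ bits. Pad each string with zeros and cut it into $n$ \emph{pieces} of
\[
s=\left\lceil\frac{2mL}{kqn}\right\rceil+1
\]
bits each. This step involves no communication. The format, length and position of every record depend only on the degrees, so all nodes know them.

\medskip\noindent\textbf{Step 2: Assignment.}
Since $k!\ge(k/e)^k$, the number of ways to choose $k$ of the strings is
\[
\binom{kq}{k}\le\frac{(kq)^k}{k!}\le(eq)^k\le(3q)^k\le n.
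\]
Assign these choices to distinct nodes, in lexicographic order.

\medskip\noindent\textbf{Step 3: Delivery.}
In the first round, each node $v$ sends to each node $j$ those bits of its record that lie in the $j$th piece of its string. These are at most $s$ bits. Node $j$ now knows the $j$th piece of every string. In the second round, each node $j$ sends to each node $u$ the $j$th pieces of the $k$ strings assigned to $u$, if $u$ has an assignment. Since $k\le\log_3 n\le L$, every message in either round has at most
\[
ks\le\frac{2mL}{qn}+2k\le 2L\Bigl(1+\frac{m}{qn}\Bigr)
\]
bits. No headers are needed, as the positions of all the bits are known in advance.

Each node now holds its assigned strings in full, and decodes the records in them. The records of a set $U$ of at most $k$ vertices lie in at most $k$ strings, so some node holds them all. If $q=1$, there are only $k$ strings, and one node holds every record.
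\end{proof}

\section{Listing Subgraphs and Detecting Even Cycles}

This section is not needed for Theorem~\ref{thm:girth}. To \emph{list} a graph $H$ means that every copy of $H$ in $G$, not necessarily induced, is output by some node, and that nothing else is output.

\begin{corollary}\label{cor:listing}
If $H$ has a vertex cover of size $k$, where $1\le k\le\log_3 n$, then $H$ can be listed deterministically in $O(1+m/n^{1+1/k})$ rounds of the \clique model.
\end{corollary}

\begin{proof}
Broadcast the degrees and apply Theorem~\ref{thm:lists} with $q=\lfloor n^{1/k}/3\rfloor$, sending each long message over several rounds. Since $n^{1/k}\ge3$, we have $q\ge1$ and $q\ge n^{1/k}/6$, which gives the stated number of rounds. All edges of a copy of $H$ are incident to some set of $k$ vertices, so some node knows that copy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Bondy and Simonovits~\cite{BS74} proved that, for $k\ge2$, every $n$-vertex graph with more than $100kn^{1+1/k}$ edges contains a cycle of length $2k$. The nodes compute $m$ in one round, and report that such a cycle exists if $m$ exceeds this bound. Otherwise they list the $2k$-cycles in $O(k)$ rounds using Corollary~\ref{cor:listing}. It applies because a $2k$-cycle has a vertex cover of size $k$, and $k\le(\log n)/2\le\log_3 n$.
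\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS13}
P.~Beame, P.~Koutris and D.~Suciu.
Communication steps for parallel query processing.
In \emph{PODS}, 2013. arXiv:1306.5972.

\bibitem{BS74}
J.~A. Bondy and M.~Simonovits.
Cycles of even length in graphs.
\emph{Journal of Combinatorial Theory, Series B}, 16:97--105, 1974.

\bibitem{Survey}
K.~Censor-Hillel.
Distributed subgraph finding: progress and challenges.
In \emph{ICALP}, 2021. Updated version (September 2025): arXiv:2203.06597.

\bibitem{CFGLLO20}
K.~Censor-Hillel, O.~Fischer, T.~Gonen, F.~Le Gall, D.~Leitersdorf and R.~Oshman.
Fast distributed algorithms for girth, cycles and small subgraphs.
In \emph{DISC}, 2020. Numbering follows arXiv:2101.07590.

\bibitem{CKKLPS19}
K.~Censor-Hillel, P.~Kaski, J.~H. Korhonen, C.~Lenzen, A.~Paz and J.~Suomela.
Algebraic methods in the congested clique.
\emph{Distributed Computing}, 32, 2019. arXiv:1503.04963.

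\bibitem{CLM26}
S.~Chechik, G.~Lifshitz and D.~Mukhtar.
Girth approximations in the CONGEST model.
arXiv:2603.27601, 2026.

\bibitem{DLP12}
D.~Dolev, C.~Lenzen and S.~Peled.
``Tri, tri again'': finding triangles and small subgraphs in a distributed setting.
In \emph{DISC}, 2012. arXiv:1201.6652.

\bibitem{Graham66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45:1563--1581, 1966.

\bibitem{KS18}
J.~H. Korhonen and J.~Suomela.
Towards a complexity theory for the congested clique.
In \emph{SPAA}, 2018. arXiv:1705.03284.

\bibitem{Lenzen13}
C.~Lenzen.
Optimal deterministic routing and sorting on the congested clique.
In \emph{PODC}, 2013.

\end{thebibliography}

\end{document}
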